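\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\HC}{\widehat{\mathbb C}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\Rat}{\mathcal R}
\newcommand{\cone}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CV}{\operatorname{CV}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Proof}{\noindent Proof: }
\newcommand{\Halmos}{\hfill$\Box$\medskip}

\begin{document}
\title{Dimensions of random Julia sets with critical points.\\
Bowen's formula and the limits of regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

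\begin{abstract}
We prove Bowen's formula for the Julia set of an i.i.d.\ sequence of rational maps whose law has a moment and contracts on average. No hyperbolicity is assumed. We show that the almost sure dimension is as smooth as the law. This applies to the polynomials $z^{N+2}+c$ with $c$ uniformly distributed in an arbitrary disc. For unramified maps we drop the two uniformity hypotheses in Rugh's analyticity theorem and determine what remains: a $k$-th logarithmic moment gives a $C^k$ dimension, and lower moments do not. Finally, we show that real-analyticity can fail for an affine family of compactly supported laws on polynomials.
\end{abstract}

\section{Random Julia sets beyond hyperbolicity}

Write $\Rat$ for the space of rational maps of degree at least two, with the topology of uniform convergence on the sphere $\HC$. For $f\in\Rat$ let $Df$ be the norm of the derivative in the spherical metric and $\|Df\|$ its maximum. Let $A$ be spherical area, normalized to have mass one. For a sequence $\FF=(f_n)_{n\ge1}$ put
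\[
f_{i,j}=f_j\circ\cdots\circ f_{i+1},
\]
and let $J(\FF)$ be the set of points at which $(f_{0,n})_n$ is not normal. We choose the maps independently with law $\nu$. We say that $\nu$ \emph{contracts on average} if, for some $a>0$ and $N\ge1$,
\begin{equation}\label{hyp}
\E\|Df_1\|^a<\infty\qquad\text{and}\qquad \sup_{x\in\HC}\E\log Df_{0,N}(x)<0 .
\end{equation}
Nothing is required of the critical points.

Let $\lambda$ range over an open subset of a Euclidean space. Laws $\nu_\lambda$ form a \emph{$C^k$ family} if there are $a>0$ and signed measures $\partial^\beta\nu_\lambda$, $|\beta|\le k$, with two properties. First, $\int\|Df\|^a\,d|\partial^\beta\nu_\lambda|$ is locally bounded in $\lambda$. Second, for each continuous compactly supported $\varphi$ on $\Rat$, the function $\int\varphi\,d\nu_\lambda$ is $C^k$ with derivatives $\int\varphi\,d\,\partial^\beta\nu_\lambda$. A $C^\infty$ family is one that is $C^k$ for every $k$.

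\begin{Theorem}\label{main}\mbox{}

I. Suppose that $\nu$ contracts on average. Then the pressure
\[
P(s)=\lim_n\frac1n\,\E\int\log\sum_{f_{0,n}(x)=y}Df_{0,n}(x)^{-s}\;dA(y)
\]
exists for $0\le s\le2$. It has a unique zero $d(\nu)$, and $0<d(\nu)<2$. Almost surely the Hausdorff dimension and both box dimensions of $J(\FF)$ equal $d(\nu)$.

II. In a $C^k$ family, $0\le k\le\infty$, the set of $\lambda$ for which $\nu_\lambda$ contracts on average is open, and $d(\nu_\lambda)$ is $C^k$ on this set.
\end{Theorem}

\begin{Example}\label{example}
A law on polynomials which has a moment as in (\ref{hyp}) contracts on average whenever its support contains $g+c$ for some polynomial $g$ and all small $c\in\CC$.

In particular, let $f_n(z)=z^{N_n+2}+c_n$, where $N_n$ is Poisson with parameter $\lambda\ge0$, $c_n$ is uniform in $\{|c-a|\le r\}$, and all these variables are independent. Then Bowen's formula holds for \textbf{all} $a\in\CC$ and $r>0$. The dimension is $C^1$ in $(a,r)$. For $\lambda>0$ it is jointly $C^1$, and $C^\infty$ in $\lambda$. If instead $c_n=a+r\xi_n$, with $\xi_n$ a standard complex Gaussian or having a smooth compactly supported density, then the dimension is $C^\infty$ in all the parameters.
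\end{Example}

Bowen \cite{Bow} expressed the dimension of a conformal repeller as the zero of a pressure function, and Ruelle \cite{Rue} proved that it is real-analytic for hyperbolic rational maps. The random theorem that we extend is due to Rugh \cite[Theorem 1.1]{Rug}. Let $U\subset\HC$ be a hyperbolic domain and $K\subset U$ a compact set. Let $\EE(K,U)$ consist of the \emph{unramified} finite conformal coverings $f:\mathcal D_f\to U$ with $\mathcal D_f\subset K$. In this class $\|Df\|$ means the maximum of the hyperbolic derivative on $f^{-1}K$, and $J(\FF)=\bigcap_nf_{0,n}^{-1}U$. Part I of Rugh's theorem states that, for i.i.d.\ maps with $\E\log\|Df\|<\infty$, the three dimensions almost surely equal the zero of the pressure. Part II states that this zero is real-analytic provided that (a) the maps and the law are analytic in the parameters, (b) $\log Df\circ f^{-1}$ is uniformly Lipschitz in the parameters, and (c) the condition numbers $\|Df\|\,\|1/Df\|$ are uniformly bounded. His main example is the one above, restricted to $|a|+r<1/4$.

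Mayer, Skorulski and Urba\'nski \cite{MSU} allow expansion in the mean, but require all local inverse branches to exist. Mayer, Urba\'nski and Zdunik \cite{MUZ} prove analyticity for hyperbolic transcendental systems of bounded deformation. Non-hyperbolic versions of Bowen's formula are known for radial Julia sets of random exponential maps \cite{UZ} and for critically finite random interval maps \cite{AU}. For random rational maps with free critical orbits, the closest results that we know are qualitative. Sumi \cite{Sum} proves, generically in suitable families, that Lyapunov exponents are negative and that $J(\FF)$ has zero area. For $z^2+c_n$ with $a=0$, the set $J(\FF)$ is connected when $r\le1/4$, and Lech and Zdunik \cite{LZ} prove that it is almost surely totally disconnected when $r>1/4$. Watanabe \cite[Question 5.7]{Wat} asks how the dimension depends on $a$ and $r$. Example \ref{example} shows that it is $C^1$ everywhere, also across this bifurcation.

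Our second result stays within Rugh's class and removes (b) and (c). Let $f^t_\omega\in\EE(K,U)$ be measurable in $\omega\in\Upsilon$, in the sense of \cite{Rug}. Assume that it is holomorphic in $t$ on a ball $O\subset\CC^p$ centered at $0$. By this we mean that the inverse branches over any disc in $U$ are holomorphic functions of $(t,z)$ for $t\in O$. Put $X(\omega)=\log\|Df^0_\omega\|$.

\begin{Theorem}\label{unram}
Let $k\ge1$, and let the probability $\nu_\lambda$ on $\Upsilon$ be a $C^k$ function of $\lambda$ for the norm $\int(1+X)^kd|\nu|$. Then the almost sure dimension is $C^k$ in $(t,\lambda)$. In particular, for a fixed law, the hypothesis $\E X<\infty$ of Rugh's part I already makes the dimension $C^1$ in $t$.

For each $k\ge2$ there is a family with a fixed law, with $\E X^p<\infty$ for all $p<k$, whose dimension is not $C^k$.
\end{Theorem}

One would like Theorem \ref{main} to give an analytic dimension for an analytic family, at least when the degrees are bounded. It does not.

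\begin{Theorem}\label{nonan}
There are compactly supported laws $\nu_\lambda$ on polynomials, affine in $\lambda\in(0,1)$ and contracting on average, for which $d(\nu_\lambda)$ is $C^\infty$ but not real-analytic.
\end{Theorem}

Some hypothesis is needed in Theorem \ref{main}, since for Dirac masses the dimension is discontinuous \cite{DSZ}. Uniform laws on moving discs form only a $C^1$ family, and we do not decide whether their dimension has more derivatives in the non-hyperbolic range. The laws in Theorem \ref{nonan} have countable support, and we leave open the case of finite support.

The proofs rest on three ideas.
\begin{itemize}
\item[(1)] A variant of Fatou's argument on attracting cycles shows that an old critical orbit, if contracted, lies exponentially close to a younger one. At most times, therefore, the whole postcritical set lies in a few small discs which are never expanded again. Between such times the dynamics is an unramified expanding covering. Random times of controlled criticality were used in \cite{LZ}.
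\item[(2)] The pressure is the sum of a series whose $n$-th term involves $n+1$ maps. This term is exponentially small and its derivatives have polynomial size, so interpolation gives smoothness. Finite-range approximations of this kind are familiar for Lyapunov exponents \cite{Per}.
\item[(3)] Long runs of $z^2$ after a critical point create a singularity of the kind found by Griffiths \cite{Gri} in disordered magnets. Baire's theorem lets us isolate the runs of one length.
\end{itemize}

\section{Part I: Contraction on average and Bowen's formula}

We use the line element $|dz|/(1+|z|^2)$, for which the sphere has diameter $\pi/2$, and write $B(x,r)$ for its open balls. The letters $C,c$ denote positive constants which may change from line to line. We have $\deg f=\int Df^2\,dA\le\|Df\|^2$. The set $\CV(f)$ of critical values therefore has at most $2\|Df\|^2$ points, and it has at least two. The sets $\{\|Df\|\le R\}$ are compact in $\Rat$. We also have
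\begin{equation}\label{bern}
|Df(x)-Df(x')|\le C\|Df\|^2\dist(x,x').
\end{equation}
Indeed, after rotations $x=f(x)=0$. Then $f$ maps $\{|z|<c/\|Df\|\}$ into the unit disc, and Cauchy's estimate bounds $f''(0)$.

\subsection{Admissible sequences}

Let $\mathcal B_n$ be the Banach space of continuous $\Phi$ on $\Rat^n$ for which $\Phi/\prod_j\|Df_j\|^a$ tends to zero at infinity, normed by the supremum of this quotient.

\begin{Lemma}\label{products}
For a $C^k$ family with $k<\infty$ and $\Phi\in\mathcal B_n$, the function $\int\Phi\,d\nu_\lambda^{\otimes n}$ is $C^k$, and its derivatives are given by Leibniz' rule.
\end{Lemma}
\Proof This is clear for sums of products of compactly supported functions. These are dense in $\mathcal B_n$, and the functionals in Leibniz' rule are bounded on $\mathcal B_n$, locally uniformly in $\lambda$. \Halmos

Differentiating the law changes the distribution of a few of the maps, so we must allow sequences which are not identically distributed. Call an independent sequence \emph{admissible}, with constants $\alpha\in(0,1]$, $\theta\in(0,1)$ and $C_0$, if
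\begin{equation}\label{adm}
\E\|Df_j\|^{2\alpha}\le C_0,\qquad \E\,Df_{i,j}(x)^\alpha\le C_0\theta^{j-i}\qquad(i<j,\ x\in\HC).
\end{equation}

\begin{Lemma}\label{admissible}
Let $(\nu_\lambda)$ be a $C^0$ family in which $\nu_{\lambda_0}$ contracts on average. Then $\nu_\lambda$ contracts on average for $\lambda$ in a neighborhood of $\lambda_0$. Given $k$ and $R$, consider the independent sequences in which all but at most $k$ maps have one such law $\nu_\lambda$ and the others satisfy $\E\|Df\|^a\le R$. They are admissible with common constants.
\end{Lemma}
\Proof Put $F=f_{0,N}$ and use the law $\nu_{\lambda_0}$. The continuous functions $x\mapsto\E\log(\varepsilon+DF(x))$ decrease to a negative limit as $\varepsilon\downarrow0$. By compactness, one of them is at most $-c$ everywhere. The inequality $e^t\le1+t+t^2e^{|t|}$ gives
\[
\E\,DF(x)^\alpha\le\E(\varepsilon+DF(x))^\alpha\le1-c\alpha+C\alpha^2<1
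\]
for a small $\alpha\le a/2$. By Lemma \ref{products} the left side is jointly continuous in $(x,\lambda)$, so it is at most some $\theta^N<1$ near $\lambda_0$. Jensen's inequality gives the first claim. For the second, cut $(i,j]$ into blocks of length $N$ and condition on them successively. At most $k+1$ blocks are incomplete or contain an exceptional map, and each of these costs a bounded factor. \Halmos

Up to and including Proposition \ref{memory}, the sequence is only assumed admissible, and the constants depend only on those in (\ref{adm}). We fix $\gamma>0$ with $e^{5\gamma}\theta\le1$, small enough for the next lemma.

\subsection{Geometric bounds}

\begin{Lemma}{\bf[Local contraction]}\label{local}
Given $i$, $x$ and a small $r>0$, let $\tau$ be the first $\ell$ for which $f_{i,i+\ell}B(x,r)$ is not contained in $B(f_{i,i+\ell}(x),r^{1/2}e^{-\gamma\ell})$. Then $\PP(\tau=\ell)\le Cr^{\alpha/2}e^{-c\ell}$.
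\end{Lemma}
\Proof Choose $N$ with $C_0\theta^N\le1/4$. By (\ref{bern}) there is $r_0$ such that $\Lambda_j(z)=\sup_{B(z,r_0)}Df_{j,j+N}$ satisfies $\E\Lambda_j(z)^\alpha\le1/2$ for all $j$ and $z$. Let $r\le r_0^2$. If $\tau=\ell$, the images of the ball stay within $r_0$ of the orbit of $x$ before time $\ell$. Hence $Df_{i,i+\ell}\le W$ on the ball, where $W$ is the product of $\lfloor\ell/N\rfloor$ factors $\Lambda_j$, evaluated along that orbit, and of fewer than $N$ factors $\|Df_j\|$. So $\tau=\ell$ forces $rW\ge r^{1/2}e^{-\gamma\ell}$. Independence gives $\E W^\alpha\le C2^{-\ell/N}$. Markov's inequality finishes the proof if $\gamma\le(\log2)/(2N)$. \Halmos

We shall use Dufresnoy's inequality \cite[Theorem 6.1]{Hay} in the following form. If $g$ is meromorphic and univalent on $B(y,r)$, $r<\pi/2$, and its image has area $b<1$, then
\begin{equation}\label{duf}
Dg(y)^2\le\frac{b}{(1-b)\,r^2}.
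\end{equation}

\begin{Lemma}{\bf[Distance to the critical values]}\label{fatou}
For $j<m$ and $x\in\HC$,
\[
\dist\big(f_{j,m}(x),\CV(f_{j,m})\big)\le\|Df_{j+1}\|\;Df_{j,m}(x).
\]
\end{Lemma}
\Proof Let $y=f_{j,m}(x)$, and suppose that the distance $r$ is positive. There is an inverse branch $g$ on $B(y,r)$ with $g(y)=x$. The map $f_{j+1}$ is injective on the image of $g$. The integral of $Df_{j+1}^2$ over the complement of this image is therefore at least $\deg f_{j+1}-1\ge1$. Thus $1-b\ge\|Df_{j+1}\|^{-2}$, and (\ref{duf}) gives $Dg(y)\le\|Df_{j+1}\|/r$. \Halmos

\subsection{Good times}

Let $M$ be a large integer, and put
\[
\rho=e^{-\gamma M/2},\qquad r=e^{-\gamma M/4},\qquad n_M=e^{\alpha\gamma M/16},\qquad \Pi_m=\CV(f_{m-M,m}).
\]
We attach exceptional events to intervals of integers.
\begin{itemize}
\item To $[j,m]$, where $k=m-j\ge M$, attach the event that
\begin{equation}\label{eventA}
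\|Df_{j+1}\|\max_{v\in\CV(f_j)}Df_{j,m}(v)>e^{-\gamma k}\quad\text{or}\quad
\|Df_{j+1}\|^\alpha\!\int Df_{j,m}^\alpha\,dA>e^{-\gamma k}.
\end{equation}
The first alternative is omitted when $j=0$.
\item To $[m-M,m]$ attach the event $\#\Pi_m>n_M$.
\item To $[m-M,m+\ell]$, $\ell\ge1$, attach the event that $\#\Pi_m\le n_M$ and that $\tau=\ell$ for the ball $B(p,r)$, started at time $m$, for some $p\in\Pi_m$.
\end{itemize}
An interval $I$ is \emph{bad} if an event attached to it occurs. This depends only on $(f_j)_{j\in I}$. A time $m\ge M$ is \emph{good} if it lies in no bad interval.

\begin{Lemma}\label{many}
If $M$ is large, then for any $n$ consecutive integers, all at least $M$, the probability that fewer than half are good is at most $Ce^{-cn}$.
\end{Lemma}
\Proof We first claim that $\PP(I\text{ is bad})\le Ce^{-c|I|}$, with constants independent of $M$. Outside an event of probability $Ce^{-ck}$, both $\|Df_j\|$ and $\|Df_{j+1}\|$ are at most $e^{\gamma k}$. Then $f_j$ has at most $2e^{2\gamma k}$ critical values, and these are independent of $f_{j,m}$. By (\ref{adm}) and Markov's inequality, (\ref{eventA}) has probability at most $Ce^{-ck}+C\theta^ke^{4\gamma k}$. The second event forces $\|Df_j\|^2>n_M/(2M)$ for one of $M$ indices, so it has probability at most $Ce^{-cM}$. By Lemma \ref{local} the third has probability at most $Cn_Mr^{\alpha/2}e^{-c\ell}=Ce^{-\alpha\gamma M/16-c\ell}$. This proves the claim.

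If bad intervals cover half of the given integers, then there are disjoint bad intervals, each meeting these integers, of total length at least $n/6$. Disjoint intervals are bad independently. Summing over all such families, we bound the probability by
\[
e^{-cn/12}\prod_I\big(1+Ce^{-c|I|/2}\big)\le\exp\Big(-\frac{cn}{12}+\sum_{\ell>M}(n+\ell)Ce^{-c\ell/2}\Big).
\]
For large $M$ the last sum is at most $1+cn/24$. \Halmos

We now fix a large $M$ and allow constants to depend on it. Write $J_m$ for the Julia set of $(f_{m+n})_{n\ge1}$. Then $J_0=f_{0,m}^{-1}J_m$. These sets are non-empty by Marty's criterion, because the degrees of the compositions tend to infinity.

\begin{Proposition}\label{good}
There is $\ell_0\ge M$ such that each good time $m$ carries a compact set $Q_m$ with the following properties.
\begin{itemize}
\item[(a)] $\dist(Q_m,\CV(f_{0,m}))\ge4\rho$. Any two points of $Q_m$ are joined in $Q_m$ by a path of length at most $2$.
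\item[(b)] For $\ell\ge0$, the set $f_{m,m+\ell}(\HC\setminus Q_m)$ is covered by at most $n_M$ balls of radius $e^{-\gamma\ell}$ centered in $\CV(f_{0,m+\ell})$.
\item[(c)] Let $y\in Q_m$ and $m-j\ge\ell_0$. On $B(y,\rho)$ every inverse branch $g$ of $f_{j,m}$ satisfies
\[
Dg\le e^{-\gamma(m-j)/4}\le1/2,\qquad|\nabla\log Dg|\le4/\rho .
\]
\item[(d)] $J_m\subset Q_m$. If $m'\ge m+\ell_0$ is good, then $f_{m,m'}^{-1}Q_{m'}\subset Q_m$.
\end{itemize}
\end{Proposition}
\Proof We have $\CV(f_{j-1,m})=f_{j,m}(\CV(f_j))\cup\CV(f_{j,m})$. Let $m-j\ge M$. Since (\ref{eventA}) fails, Lemma \ref{fatou} places this set within $e^{-\gamma(m-j)}$ of $\CV(f_{j,m})$. By induction, $\CV(f_{0,m})$ lies within $\sum_{k\ge M}e^{-\gamma k}\le\rho$ of $\Pi_m$.

Take the closed discs of radius $5\rho$ about the points of $\Pi_m$. Whenever two of them meet, replace them by one disc which contains both and whose radius is at most the sum of their radii. We end with disjoint closed discs of total radius at most $5\rho n_M$. Let $Q_m$ be the complement of their interiors. To join two points of $Q_m$, follow a geodesic and go around each disc that it enters. This proves (a). Since $10\rho n_M<r$, each disc lies in some $B(p,r)$ with $p\in\Pi_m$. These balls have $\tau=\infty$, which gives (b).

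Put $k=m-j$. The branch $g$ is univalent on $B(y,4\rho)$. By Lemma \ref{fatou}, $Df_{j,m}\ge\rho/\|Df_{j+1}\|$ on $gB(y,3\rho)$. As (\ref{eventA}) fails,
\[
A\big(gB(y,3\rho)\big)\le\big(\|Df_{j+1}\|/\rho\big)^\alpha\int Df_{j,m}^\alpha\,dA\le\rho^{-\alpha}e^{-\gamma k}.
\]
For $\ell_0$ large, (\ref{duf}) gives the first bound of (c) on $B(y,2\rho)$. Given $y'\in B(y,\rho)$, rotate $y'$ and $g(y')$ to the origin. Then $g$ is holomorphic and univalent on $\{|z|<\rho\}$, and Bieberbach's inequality gives $|\nabla\log Dg(y')|=|g''(0)/g'(0)|\le4/\rho$.

By (b) the sequence $(f_{m,n})_n$ is equicontinuous on each removed open disc, so $J_m\subset Q_m$. If $e^{-\gamma\ell_0}\le\rho$, the balls in (b) at time $m'$ miss $Q_{m'}$ by (a). This proves (d). \Halmos

\subsection{Transfer operators}

For $y\notin\CV(f_{i,j})$ put
\[
\LL_{i,j}\varphi(y)=\sum_{f_{i,j}(x)=y}Df_{i,j}(x)^{-s}\varphi(x),\qquad Z_{i,j}=\LL_{i,j}1,\qquad Z_{i,i}=1 .
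\]
We need the usual consequence of Birkhoff's contraction theorem \cite{Bir,Liv}.

\begin{Lemma}{\bf[Cone contraction]}\label{birk}
Let $Y_0,\dots,Y_q$ be metric spaces of diameter at most $D$. Let $\LL_i$ take functions on $Y_{i-1}$ to functions on $Y_i$ by a finite non-empty sum $\LL_i\varphi(y)=\sum w(x)\varphi(x)$ with positive weights. Suppose that the terms for any $y$ and $y'$ can be paired so that
\[
d(x,x')\le\kappa\,d(y,y'),\qquad|\log w(x)-\log w(x')|\le H\,d(y,y'),
\]
where $\kappa<1$. Let $\cone$ denote the positive functions whose logarithm is Lipschitz with constant $H_0=2H/(1-\kappa)$. Then $\LL_i\cone\subset\cone$. For $u,v\in\cone$, the oscillation of $\log(\LL_q\cdots\LL_1u/\LL_q\cdots\LL_1v)$ is at most $Ce^{-cq}$, with constants depending only on $D,\kappa,H$.
\end{Lemma}
\Proof The pairing shows that $\log\LL_i\varphi$ has Lipschitz constant $H_1=\kappa H_0+H<H_0$. In the Hilbert metric of $\cone$, such functions form a set of diameter at most $2\log\frac{H_0+H_1}{H_0-H_1}+2H_1D$. By Birkhoff's theorem each $\LL_i$ is then a uniform strict contraction. The Hilbert distance dominates the oscillation of the logarithm of the ratio. \Halmos

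Let $y$ have law $A$ and be independent of the maps. For $n\ge1$ put
\begin{equation}\label{Delta}
\Delta_n(s)=\log\frac{Z_{0,n+1}(y)}{Z_{1,n+1}(y)}-\log\frac{Z_{0,n}(y)}{Z_{1,n}(y)}.
\end{equation}
We shall use the Landau--Kolmogorov inequality, valid on an interval or on the product of an interval and a ball:
\begin{equation}\label{LK}
\|u\|_{C^h}\le C\,\|u\|_{C^0}^{1/(h+1)}\,\|u\|_{C^{h+1}}^{h/(h+1)}.
\end{equation}

\begin{Proposition}{\bf[Loss of memory]}\label{memory}
For each $h\ge0$ there are $C,c>0$ such that $\E\|\Delta_n\|_{C^h[0,2]}\le Ce^{-cn}$.
\end{Proposition}
\Proof Let $R_n$ be $1+\sum_{l\le n+1}\log\|Df_l\|$ plus the largest value of $\log^+(1/Df_{i,j}(x))$ over the terms of the four sums in (\ref{Delta}). The image under $f_{i,j}$ of $\{Df_{i,j}<e^{-t}\}$ has area at most $e^{-2t}$. Hence, for every $p\ge1$,
\begin{equation}\label{Rn}
\int R_n^p\,dA(y)\le C_p\Big(1+\sum_{l\le n+1}\log\|Df_l\|\Big)^p,\qquad \E R_n^p\le C_pn^p.
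\end{equation}
Up to sign, the $s$-derivatives of $\log Z_{i,j}$ are the cumulants of a variable bounded by $R_n$. Also $|\log Z_{i,j}|\le CR_n$. So $\|\Delta_n\|_{C^h}\le C_hR_n^h$ for $h\ge1$.

Let $n$ be large. By Lemma \ref{many}, with probability at least $1-Ce^{-cn}$ there are good times $m_0<\dots<m_q=m$ in $[n/4,n/2]$, at least $\ell_0$ apart, with $q\ge cn$. Give each $Q_{m_i}$ its path metric, and pair preimages by lifting shortest paths. By Proposition \ref{good}, Lemma \ref{birk} applies to the operators $\LL_{m_{i-1},m_i}$ and to the functions $Z_{0,m_0}$ and $Z_{1,m_0}$, uniformly in $s\in[0,2]$. Thus $\log(Z_{0,m}/Z_{1,m})$ oscillates by at most $Ce^{-cn}$ on $Q_m$.

By Proposition \ref{good}(b), outside a further event of probability $Ce^{-\gamma n}$, both $f_{m,n}^{-1}(y)$ and $f_{m,n+1}^{-1}(y)$ lie in $Q_m$. Each ratio in (\ref{Delta}) is then a weighted average of $Z_{0,m}/Z_{1,m}$ over points of $Q_m$. So $\|\Delta_n\|_{C^0}\le Ce^{-cn}$, and (\ref{LK}) gives $\|\Delta_n\|_{C^h}\le Ce^{-cn/(h+1)}R_n^h$. On the exceptional events use (\ref{Rn}) and the Cauchy--Schwarz inequality. \Halmos

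For the rest of this section the maps are i.i.d.\ and their law contracts on average. Put $p_n=\E\log Z_{0,n}(y)$ and $p_0=0$. Then $\E\Delta_n=p_{n+1}-2p_n+p_{n-1}$. Therefore $p_{n+1}-p_n$ converges, and
\begin{equation}\label{series}
P(s)=\lim_n\frac{p_n}n=p_1+\sum_{n\ge1}\E\Delta_n
\end{equation}
exists and is $C^\infty$ on $[0,2]$.

\begin{Lemma}{\bf[Pressure]}\label{pressure}
Fix $s\in[0,2]$. Almost surely, $Z_{0,m}=e^{mP(s)+o(m)}$ uniformly on $Q_m$, as $m\to\infty$ along good times. Moreover $P'\le-\gamma/4$, and $P$ has a unique zero $d\in(0,2-\alpha)$.
\end{Lemma}
\Proof The limit $\xi(\FF,y)=\lim_n\log(Z_{0,n}(y)/Z_{1,n}(y))$ exists almost surely. It is integrable with mean $P(s)$. Writing $T$ for the shift, we have
\[
\sum_{j<m}\xi(T^j\FF,y)=\lim_n\log\frac{Z_{0,n}(y)}{Z_{m,n}(y)}.
\]
Let $m\ge\ell_0$ be good. By Proposition \ref{good}(b) and the Borel--Cantelli lemma, for almost every $y$ we have $f_{m,n}^{-1}(y)\subset Q_m$ for all large $n$. The last ratio is then an average of values of $Z_{0,m}$ on $Q_m$. By Proposition \ref{good}(a) and (c), these values are all comparable. So the sum on the left equals $\log Z_{0,m}+O(1)$ at every point of $Q_m$.

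For almost every fixed $y$, the ergodic theorem now shows that $\frac1m\log\max_{Q_m}Z_{0,m}$ tends to the mean of $\xi(\cdot,y)$ along good times. The former quantity does not involve $y$. The mean is thus the same for almost all $y$, and it equals $P(s)$.

The bound on $P'$ follows from Proposition \ref{good}(c). Next, $P(0)=\E\log\deg f_1>0$. For $s=2-\alpha$, a change of variables gives $\int Z_{0,n}\,dA=\int Df_{0,n}^\alpha\,dA$. Jensen's inequality and (\ref{adm}) then give $P(2-\alpha)\le\log\theta<0$. \Halmos

By Lemma \ref{many} and the Borel--Cantelli lemma, almost surely there are good times $\ell_0\le m_1<m_2<\cdots$, at least $\ell_0$ apart, with $m_{i+1}/m_i\to1$. Put $F_i=f_{0,m_i}$ and $G_i=\|Df_{m_i,m_{i+1}}\|$. The strong law of large numbers gives $G_i=e^{o(m_i)}$. We fix a realization with these properties for which Lemma \ref{pressure} holds at every rational $s$. Constants may now depend on it.

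For $x\in J_0$, let $W_i(x)$ be the image of $B(F_i(x),\rho)$ under the inverse branch which takes $F_i(x)$ to $x$. By Proposition \ref{good}(c) and (d), $DF_i(x)\to\infty$, the derivative $DF_i$ is comparable to $DF_i(x)$ on $W_i(x)$, and
\begin{equation}\label{balls}
B\big(x,c_1/DF_i(x)\big)\subset W_i(x)\subset B\big(x,C_1/DF_i(x)\big).
\end{equation}

\subsection{The lower bound for the Hausdorff dimension}

We adapt the argument of \cite[Section 2]{Rug}. Let $0<s<d$ be rational. Let $E\subset J_0$ have small diameter, at most $\delta$, and pick $x\in E$. Take the last $i$ with $DF_i(x)<c_1/\delta$. Then $E\subset W_i(x)$, so $F_i$ is injective on $E$. Also $DF_i(x)\ge c_1/(\delta G_i)$. Since $P(s)>0$, we have on $J_{m_i}$
\[
\LL_{0,m_i}1_E\le C(\delta G_i)^s\le C'\delta^sZ_{0,m_i},
\]
with $C'$ independent of $i$ and $E$. By positivity, the inequality between the outer terms persists at all later times $m_j$. Now take a finite cover of $J_0$ by small balls of diameters $\delta_l$, and add the inequalities at a common time. This gives $1\le C'\sum_l\delta_l^s$. As $J_0$ is compact, its Hausdorff dimension is at least $s$, and hence at least $d$.

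\subsection{The upper bound for the box dimensions}

Let $s\in(d,2)$ be rational and $\delta$ small. Take $N$ points of $J_0$ at mutual distances greater than $2C_1\delta$. For each such point $x$ let $i$ be the first index with $DF_i(x)\ge1/\delta$. Then $DF_i(x)\le G_{i-1}/\delta$, and the $N$ sets $W_i(x)$ are disjoint by (\ref{balls}). A change of variables gives
\[
\int_{W_i(x)}DF_i^{2-s}\,dA\ge c\,DF_i(x)^{-s}\ge c\,(\delta/G_{i-1})^s .
\]
For fixed $i$, the sum of these integrals is at most the integral of $Z_{0,m_i}$ over the $\rho$-neighborhood of $Q_{m_i}$. Therefore
\[
N\delta^s\le C\sum_iG_{i-1}^s\,e^{m_iP(s)+o(m_i)}<\infty,
\]
because $P(s)<0$. The bound does not depend on $\delta$, so the upper box dimension is at most $d$. This proves Theorem \ref{main}, part I. \Halmos

\section{Part II: Parameter dependency}

\subsection{Proof of Theorem \ref{main}, part II}

Openness is in Lemma \ref{admissible}. We may assume that $k$ is finite. Put $\Phi_n(s;f_1,\dots,f_{n+1})=\int\Delta_n\,dA(y)$. When the maps converge in $\Rat$, the function $\partial_s^h\Delta_n$ converges for all but finitely many $y$, and by (\ref{Rn}) it stays bounded in $L^2(A)$. So $\partial_s^h\Phi_n$ is continuous in the maps. It grows at most like a power of $\sum_l\log\|Df_l\|$, uniformly in $s$. Thus $\Phi_n$ is a smooth function of $s$ with values in $\mathcal B_{n+1}$. The same reasoning applies to the integrand of $p_1$. By Lemma \ref{products}, each term of (\ref{series}) has jointly continuous derivatives $\partial_s^h\partial_\lambda^\beta$ for all $h$ and all $|\beta|\le k$.

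Such a derivative of the $n$-th term is a sum of at most $(n+1)^k$ integrals of $\partial_s^h\Phi_n$ against product measures. In each product at most $k$ factors are derivatives $\mu$ of $\nu_\lambda$, and the others equal $\nu_\lambda$. Each $|\mu|$ is dominated by a bounded multiple of the probability obtained by normalizing $|\mu|+\nu_\lambda$, and this probability has a bounded moment of order $a$. Lemma \ref{admissible} and Proposition \ref{memory} therefore bound the derivative by $C(n+1)^ke^{-cn}$, locally uniformly in $\lambda$.

It follows that $P$ is $C^k$ in $(s,\lambda)$. Since $\partial_sP<0$, its zero is $C^k$. For $k\ge1$ this is the implicit function theorem, and for $k=0$ it follows from strict monotonicity. \Halmos

\subsection{Unramified maps}\label{sec-unram}

We prove the first assertion of Theorem \ref{unram}. After a M\"obius change of coordinate, $U\subset\CC$. Fix $y\in K$ and a closed hyperbolic ball $Q\supset K$ of $U$, with its path metric. In this subsection and in Section \ref{sec-nonan}, the transfer operators use the Euclidean weights $|f'|^{-s}$, and $Z_{i,j}$, $p_n$ and $\Delta_n$ are formed with the fixed point $y$.

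A path in $Q$ lifts under $f\in\EE(K,U)$ to paths in $K$ which are shorter by a factor $\kappa(K,U)<1$. This is the Schwarz--Pick lemma. Koebe's theorem bounds $|\nabla\log|g'||$ on $Q$ for every inverse branch $g$. So Lemma \ref{birk} applies to the one-step operators, with constants depending only on $K$, $U$ and $Q$. As in the proof of Proposition \ref{memory}, we get
\begin{equation}\label{unif}
|\Delta_n(s,t)|\le Ce^{-cn}\qquad(-1\le s\le3,\ t\in O)
\end{equation}
for every sequence of maps.

Put $R=1+\sum_{l\le n+1}X(\omega_l)$. Each sum in (\ref{Delta}) has the form $Z=\sum_ge^{-sh_g(t)}$, where $h_g(t)=-\log|g_t'(y)|$ and $g_t$ runs through the inverse branches. Each $h_g$ is pluriharmonic on $O$. Cauchy's estimate gives $h_g\ge-C$, since $g_t$ takes values in $K$. The chain rule gives $h_g(0)\le CR$. By Harnack's inequality and the interior estimates for harmonic functions,
\[
\|h_g\|_{C^j(O')}\le C_jR
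\]
on any smaller ball $O'$. This bound takes the place of hypotheses (b) and (c). It also shows that $\log\|Df^t_\omega\|$ is integrable for each $t$. The branches have disjoint images, so $\sum_g|g_t'(y)|^2\le C$, and their number is at most $e^{CR}$.

A derivative of order $j\ge1$ of $\log Z$ in $(s,t)$ is a sum of joint cumulants of at most $j$ derivatives of $sh_g(t)$. Hence $\|\log Z\|_{C^j}\le C_jR^j$. Together with (\ref{unif}) and (\ref{LK}), this gives
\[
\|\Delta_n\|_{C^k([-1,3]\times O')}\le Ce^{-cn/(k+1)}R^k .
\]
Only the $k$-th power of $R$ appears here. A $\lambda$-derivative of order at most $k$ of $\nu_\lambda^{\otimes(n+1)}$ has at most $(n+1)^k$ terms. Each is a product in which at most $k$ factors are not probabilities, so $R^k$ has integral at most $Cn^k$ against its variation. Thus (\ref{series}) converges in $C^k$, locally in $(s,t,\lambda)$.

Rugh's pressure is the almost sure limit of $\frac1n\log\inf_KZ_{0,n}$, formed with hyperbolic weights. By bounded distortion this differs from $\frac1n\log Z_{0,n}(y)$ by $O(1/n)$, and the latter is uniformly integrable. So his pressure is $P$, and by part I of his theorem its zero is the dimension. Since $\partial_sP\le\log\kappa<0$, the zero is $C^k$. \Halmos

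\subsection{The moment condition is sharp}

Let $U$ be the unit disc and $K=\{|z|\le1/2\}$. Take $m$ large and $r=1/(2m)$, so that $K$ contains $2m$ disjoint discs of radius $3r$. Let $N\ge1$ be a random integer. For $|t|<1$ define $f^t_N$ by affine inverse branches with fixed centers. There are $m$ branches with multiplier $re^t$, one in each of the first $m$ discs. There are $mN$ branches with multiplier $re^t/N$, with $N$ of them along a diameter of each remaining disc. Then $X=Y+O(1)$, where $Y=\log N$. For real $t$,
\[
P(s,t)=\log m+s(t+\log r)+\E\log(1+N^{1-s}).
\]
Choose $N$ so that $\PP(Y>x)$ is comparable to $x^{-k}$ for large $x$. Then $\E X^p<\infty$ for $p<k$, and $\E Y^k=\infty$.

The dimension satisfies $d(0)=1$ and $d'(0)>0$. If it were $C^k$, its inverse function would be $C^k$, and the equation $P=0$ would make
\[
H(u)=\E\log\cosh\frac{Yu}2=\sum_{l\ \mathrm{odd}}\E\log\Big(1+\frac{Y^2u^2}{\pi^2l^2}\Big)
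\]
a $C^k$ function near $u=0$. Let $j=\lfloor(k-1)/2\rfloor$. The remainder of $\log(1+w)$ after its Taylor polynomial of degree $j$ is $(-1)^j\int_0^wv^j(1+v)^{-1}dv$. Subtract these polynomials term by term. What is left of $H$ is $o(u^{2j})$ by dominated convergence, so it is the Taylor remainder of $H$. Its modulus is at least $c\,\E\min(|Yu|^{2j+2},1)$.

If $k=2j+2$, this is not $O(u^k)$. If $k=2j+1$, it is at least $c|u|^k$, so it is not $o(|u|^k)$. In both cases the even function $H$ is not $C^k$. This completes the proof of Theorem \ref{unram}. \Halmos

\section{Proof of Example \ref{example}}

Suppose that $\nu$ has a moment, and put $\psi(x)=\E\log Df_1(x)$. This function is upper semicontinuous and bounded above. A probability $\mu$ on $\HC$ is \emph{stationary} if $f_1(x)$ has law $\mu$ whenever $x$ has law $\mu$ and is independent of $f_1$. The reduction to stationary measures in the next lemma follows Furstenberg and Kifer \cite{FK}.

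\begin{Lemma}\label{criterion}
Suppose that each stationary $\mu$ with $\int\psi\,d\mu>-\infty$ is carried by a closed set $\Sigma\ne\HC$ such that $f(\Sigma)\subset\Sigma$ almost surely and $f(\Sigma)\subset\Int\Sigma$ with positive probability. Then $\nu$ contracts on average.
\end{Lemma}
\Proof Otherwise there are points $x_n$ with $\E\log Df_{0,n}(x_n)\ge-1$. Average the laws of $f_{0,j}(x_n)$ over $j<n$ and pass to a weak limit. This yields a stationary $\mu$ with $\int\psi\,d\mu\ge0$. If $x$ has law $\mu$, the ergodic theorem shows that $\frac1n\log Df_{0,n}(x)$ converges almost surely to a limit of mean $\int\psi\,d\mu$.

Put $\Omega=\Int\Sigma$. Choose a compact set $\Sigma'\subset\Omega$ for which the event $f(\Sigma)\subset\Sigma'$ has probability $p>0$. Almost every $f$ maps $\Omega$ into itself, and so does not expand the hyperbolic metric of its components. On the chosen event $f$ contracts this metric by a uniform factor $\kappa<1$. Just after each occurrence of the event the orbit lies in $\Sigma'$, where the hyperbolic and spherical metrics are comparable. Evaluating the limit along these times shows that it is at most $p\log\kappa<0$, a contradiction. \Halmos

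Let $\nu$ be as in the first assertion of the Example, and let $\mu$ be stationary with $\int\psi\,d\mu>-\infty$. Since $\psi(\infty)=-\infty$, we have $\mu\{\infty\}=0$. By (\ref{bern}), polynomials satisfy $\dist(f(x),\infty)\le C\|Df\|^2\dist(x,\infty)^2$, where we take $C\ge1$. Hence
\[
2^{-n}\log\dist(f_{0,n}(x),\infty)\le\log\dist(x,\infty)+\sum_{j\ge1}2^{-j}\log(C\|Df_j\|^2).
\]
The series converges almost surely. So every $x$ near $\infty$ tends to $\infty$ with probability at least $1/2$. A stationary orbit does so with probability at most $\mu\{\infty\}=0$. Therefore $\Sigma=\operatorname{supp}\mu$ is a compact subset of $\CC$.

Every map in the support of $\nu$ sends $\Sigma$ into itself. Applying this to the maps $g+c$ gives $g(\Sigma)\subset\Int\Sigma$. This inclusion holds on a neighborhood of $g$, which has positive probability. Lemma \ref{criterion} now applies.

For $f=z^{N+2}+c$, the inequality $1+|w|^2\le2(1+|c|^2)(1+|w+c|^2)$ gives $\|Df\|\le2(N+2)(1+|c|^2)$. The Poisson law for $\lambda>0$, and the translated and scaled smooth densities, can be differentiated any number of times with this weight integrable. The mean of a continuous function over $\{|c-a|\le r\}$ is $C^1$ in $(a,r)$, and its derivatives are integrals over the disc and its boundary circle. So these laws form $C^\infty$ and $C^1$ families respectively, and Theorem \ref{main} gives the remaining claims. \Halmos

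\section{Proof of Theorem \ref{nonan}}\label{sec-nonan}

\subsection{A Cantor set of families}

Let $U=\{1<|z|<5\}$ and $K=\{|z-3|\le1\}$. We use polynomials $F$ with
\begin{equation}\label{type}
F^{-1}\{|z|\le5\}\subset K,\qquad\CV(F)\cap U=\emptyset .
\end{equation}
Fix a small $c\ne0$. The polynomial $p(z)=z^2+c$ is hyperbolic, and its Julia set has dimension greater than one \cite{Rue}. Choose $m\ge10$ so that $s_0=m/(m-1)$ is smaller than this dimension. The polynomials
\[
g_t(z)=t+7(z-3)^m,\qquad 1/2\le t\le1,
\]
satisfy (\ref{type}). Given a large $B$, we choose two more such polynomials $F_0$ and $F_1$ whose one-step operators satisfy
\begin{equation}\label{F01}
\LL_{F_0}1\le1/B\quad\text{and}\quad\LL_{F_1}1\ge B\qquad\text{on $U$, for $s=s_0$.}
\end{equation}
For $F_0$ take a large multiple of $(z-3)^2$. For $F_1$ take $T_1\circ p^N\circ T_2$, with $T_1$ and $T_2$ affine. Here $T_2$ maps $K$ onto $\{|z|\le3\}$. The map $T_1$ sends a small closed disc, centered on the Julia set of $p$ and free of postcritical points, onto $\{|z|\le5\}$. By Bowen's formula and bounded distortion for $p$, the function $\LL_{F_1}1$ grows exponentially with $N$.

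For $S\subset\{2,3,\dots\}$ put $t(n)=1-2^{-n}$ if $n\in S$, and $t(n)=1-2^{1-n}$ otherwise. Define
\[
\mu^S_\lambda=\frac{1-\lambda}2\,\delta_{F_0}+\frac\lambda2\,\delta_{F_1}+\sum_{n\ge2}2^{-n}\delta_{g_{t(n)}},\qquad
\nu^S_\lambda=\frac34\,\delta_{z^2}+\frac14\,\mu^S_\lambda .
\]
These laws have compact support. Every map in the support sends $\Sigma=\{|z|\ge5\}\cup\{\infty\}$ into its interior. Every point enters $\Sigma$ within two steps with probability bounded below: a point outside $K$ does so under any $F$, and squaring moves $K$ off itself. So all stationary measures are carried by $\Sigma$. By Lemma \ref{criterion} and Theorem \ref{main}, the dimension $d^S(\lambda)$ is $C^\infty$ on $(0,1)$. We show that for some $S$ it is not real-analytic.

Group the maps into blocks, each consisting of one $F$ and the $l$ squarings which follow it. The blocks $f(z)=F(z)^{2^l}$ are i.i.d. The map $F$ has law $\mu^S_\lambda$, and $l$ is independent of $F$ with $\PP(l=j)=\frac14(\frac34)^j$. By (\ref{type}) the blocks belong to $\EE(K,U)$, and $\log\|Df\|\le C(l+1)$. A point which leaves $K$ at the end of a block has a neighborhood which is trapped in $\Sigma$. At the other points the derivatives tend to infinity. So the two definitions of the Julia set agree, and an initial run of squarings does not affect the dimension.

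Thus $d^S(\lambda)$ is the zero of the pressure $P^S(s,\lambda)$ of the blocks, as defined in Section \ref{sec-unram}. The slope of $P^S$ in $s$ lies between two negative constants, independent of $S$ and $\lambda$.

Let $\cone$ be the invariant cone on $Q$ from that section. It depends only on $K$, $U$ and $Q$. We use the following comparison. Suppose that two laws are coupled so that $\LL_f\varphi\ge e^{w(f,\tilde f)}\LL_{\tilde f}\varphi$ on $Q$ for all $\varphi\in\cone$. Then their pressures satisfy $P-\tilde P\ge\E w$. This follows from positivity, by replacing the maps one at a time.

For a block we have
\begin{equation}\label{block}
\LL_f\varphi(y)=\sum_{w^{2^l}=y}\big(2^l|y|/|w|\big)^{-s}\,\LL_F\varphi(w).
\end{equation}
Normalize $\varphi\in\cone$ by $\varphi(3)=1$. On $K$ it is then Lipschitz and comparable to $1$, with uniform constants. For $y\in Q$, the quantity $|w|-1$ is comparable to $2^{-l}$. In particular $|\log\LL_f\varphi|\le C(l+1)$ when $F=g_t$. By comparison, $P^S$ and $d^S$ are continuous in $S$ for the product topology.

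If $B$ is large, (\ref{F01}) and (\ref{block}) give
\[
P^S(s_0,0)\le-1,\qquad P^S(s_0,1)\ge1,\qquad \lambda'-\lambda\le P^S(s_0,\lambda')-P^S(s_0,\lambda)\le C(\lambda'-\lambda)
\]
for $\lambda<\lambda'$ and all $S$. Hence there is a compact interval $I\subset(0,1)$ such that each $S$ has a point $\lambda_0\in\Int I$ with
\begin{equation}\label{cross}
d^S(\lambda_0)=s_0,\qquad d^S(\lambda)\le s_0-c(\lambda_0-\lambda)\quad(\lambda\le\lambda_0).
\end{equation}

\subsection{Moving one critical value}

Put $\sigma=s/s_0=s(1-1/m)$ and $D_n=P^{S\cup\{n\}}-P^{S\setminus\{n\}}$.

\begin{Lemma}\label{flip}
For $0.9\le\sigma\le1.1$ and large $n$, uniformly in $S$ and $\lambda$,
\[
|D_n(s,\lambda)|\le C\,(3/8)^n\,2^{-n\max(1-\sigma,0)},\qquad D_n(s_0,\lambda)\ge\frac cn\,(3/8)^n .
\]
\end{Lemma}
\Proof We write $\asymp$ for comparability with constants independent of $n,l,s,t,y$ and $\varphi$. Let $1-2^{1-n}\le t\le1-2^{-n}$. For $F=g_t$, the sum (\ref{block}) is a factor independent of $t$ times
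\[
V(t)=2^{-l}\sum_{w^{2^l}=y}|w|^s\,|w-t|^{-\sigma}\,\Phi(w-t),\qquad\Phi(u)=\sum_{7(x-3)^m=u}\varphi(x).
\]
Here $\Phi\asymp1$. The function $\Phi(w-t)$ is Lipschitz in $t$, with derivative $O(|w-t|^{1/m-1})$.

Put $\delta=\max(2^{-l},2^{-n})$. Then $|w|-t\asymp\delta$ and $|w-t|\asymp\delta+|\arg w|$. The arguments are equally spaced, at most $2\pi\delta$ apart. So for bounded $p\ge0$,
\[
2^{-l}\sum_w|w-t|^{-p}\asymp\int_0^\pi(\delta+x)^{-p}\,dx .
\]
It follows that $V\ge c\max(1,\delta^{1-\sigma})$, and that $V\le Cn$ when $\sigma=1$. Next,
\[
\partial_t|w-t|^{-\sigma}=\sigma\,|w-t|^{-\sigma-2}(\operatorname{Re}w-t),\qquad\operatorname{Re}w-t=(|w|-t)+O(|w-t|^2).
\]
Hence, for almost every $t$, the derivative $V'$ is the sum of a positive term $\asymp\delta^{-\sigma}$, coming from $|w|-t$, and an error $O(\delta^{1/m-\sigma})$. Therefore
\[
\Big|\frac{V'}V\Big|\le C\delta^{-\min(\sigma,1)},\qquad\text{and}\qquad
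\frac{V'}V\ge\frac c{n\delta}-C\delta^{1/m-1}\quad\text{if }\sigma=1 .
\]
Integrate over the $t$-interval, which has length $2^{-n}$, and apply the comparison. The map being changed has probability $2^{-n}$. For $0.9\le p\le1$ we have $\frac34\,2^p>1$, and so $\E\,\delta^{-p}\asymp(\frac34\,2^p)^n$. This gives the upper bound. It also gives
\[
D_n(s_0,\lambda)\ge4^{-n}\Big(\frac cn\big(\tfrac32\big)^n-C\big(\tfrac32\big)^n2^{-n/m}\Big),
\]
which is the lower bound. \Halmos

\subsection{Failure of real-analyticity}

Suppose that every $d^S$ is real-analytic on $(0,1)$. For an integer $R\ge1$, let $\mathcal A_R$ be the set of $S$ for which $d^S|_I$ extends holomorphically to the complex $1/R$-neighborhood of $I$, with modulus at most $R$. These sets cover the Cantor set of all $S$. They are closed, by Montel's theorem and continuity in $S$. By Baire's theorem some $\mathcal A_R$ has an interior point $S$.

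Let $S_n$ differ from $S$ only at $n$. Then $S_n\in\mathcal A_R$ for all large $n$. With $\lambda_0$ as in (\ref{cross}), put
\[
u_n(z)=\log\Big|(8/3)^n\big(d^{S_n}-d^S\big)(\lambda_0+z)\Big| .
\]
On a fixed small disc about $0$ these functions are subharmonic and at most $Cn$. For real $\lambda$, the slope bounds for the pressure show that $|d^{S_n}(\lambda)-d^S(\lambda)|$ is comparable to $|D_n(d^S(\lambda),\lambda)|$. By Lemma \ref{flip} and (\ref{cross}) there is $b>0$ such that
\begin{equation}\label{kink}
u_n(0)\ge-\log n-C,\qquad u_n(x)\le C+b\,n\min(x,0)\quad\text{on the real diameter.}
\end{equation}

A subharmonic function cannot have such a concave corner. For $z=x+iy$ put
\[
h(z)=\frac1\pi\big(x\,|\arg z|+|y|\log|z|\big).
\]
This function is harmonic in the upper and lower half-planes and equals $\min(x,0)$ on the real line. In each half of our disc let $\varpi$ be the harmonic measure of the semicircle, so that $\varpi(z)\le C|z|$. The maximum principle gives
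\[
u_n\le C+n\,(b\,h+C'\varpi).
\]
The mean of $h$ on the circle $|z|=r$ is $2\pi^{-2}r(\log r-1)$. For a small fixed $r$, the mean of $bh+C'\varpi$ on this circle is therefore negative. The sub-mean inequality yields $u_n(0)\le C-cn$, which contradicts (\ref{kink}).

So some $d^S$ is not real-analytic, and Theorem \ref{nonan} is proved. \Halmos

\end{document}
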